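\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf CAN THE ELECTROWEAK CORRECTIONS CANCEL?}\\[1cm]
{\bf ABSTRACT}
\end{center}

One combination of $m_W$, $g_A$ and $g_V/g_A$, which vanishes in the Born approximation based on $\bar\alpha\equiv\alpha(m_Z)$, is proved to exceed $4.7\times10^{-3}$ at one loop. The bound holds for every top mass above $m_Z$ and every Higgs mass. It survives the addition of any number of heavy doublets and singlets, fermions or scalars, with arbitrary Dirac-type mixing. Present data give $(7.4\pm0.9)\times10^{-3}$. A second combination takes its smallest value in the Minimal Standard Model, so that the upper limit on the top mass survives as well. No expansion in heavy masses, mass splittings or mixing angles is used.

\vspace{1cm}

In 1993 Novikov, Okun and Vysotsky \cite{NOV} observed that the Born approximation based on $\bar\alpha$ described all LEP data. They traced this to a cancellation between the top quark and the other virtual particles, and obtained from it limits on $m_t$. The agreement did not last \cite{Sirlin}--\cite{DSW}. By 2012 corrections beyond $\bar\alpha$ had been seen at $26\sigma$ \cite{FS}, and the latest fit gives $m_t=173.6\pm1.5$ GeV \cite{Gfitter}. The predicted size of the corrections and the limits on $m_t$ refer, however, to the Minimal Standard Model (MSM). Additional particles can move each observable in either direction. The purpose of this letter is to show that, in a wide class of theories, the cancellation can never be complete, and to find how large a correction must remain.

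We use the weak angle of Ref.~\cite{NOV} and the effective angle $s_l$ measured in $Z\to l\bar l$:
\begin{equation}
s^2c^2=\frac{\pi\bar\alpha}{\sqrt2G_\mu m_Z^2}\;,\qquad c^2=1-s^2\;,\qquad g_V/g_A=1-4s_l^2\;.
\end{equation}
Here $\bar\alpha$ includes the vacuum polarization by all charged matter, light and heavy, but not the gauge-dependent $W$ loop. The Born values are $m_W/m_Z=c$, $g_A=-1/2$ and $s_l=s$. They make both of the following quantities vanish:
\begin{align}
D&=\frac{m_W^2}{m_Z^2}\left(\frac1{4g_A^2}+\frac{s_l^4}{s^2c^2}\right)-1\;,\label{D}\\
D'&=\frac{m_W^2}{m_Z^2}\left(1+\frac{s_l^4}{s^2c^2}\right)-1\;.\label{Dp}
\end{align}
To first order these are $-\epsilon_2$ and $c^2\epsilon_1-\epsilon_2$ in the notation of Ref.~\cite{AB}. In terms of the functions $V_m,V_A,V_R$ of Ref.~\cite{NOV},
\begin{equation}
D'=\kappa\,\frac{V_m-2s^2V_R}{c^2-s^2}\;,\qquad D=D'-\kappa V_A\;,\qquad
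\kappa=\frac{3\bar\alpha}{16\pi s^2}=2.003\times10^{-3}\;.\label{V}
\end{equation}

The 1993 data could not tell $D$ or $D'$ from zero (see the Table). The present inputs \cite{Gfitter} are $m_W=80.3625(77)$ GeV, $m_Z=91.1879(20)$ GeV and $\Delta\alpha_{\rm had}^{(5)}=0.02758(10)$. With the known particles they give $\bar\alpha=1/128.95$ and $s^2c^2=0.177623$. The lepton and hadron collider results average to $s_l^2=0.231496(127)$. From $\sigma_h=41.480$ nb, $\Gamma_Z=2495.5$ MeV and $R_l=20.767$ one gets $\Gamma_l=83.94(9)$ MeV, with the error taken from Ref.~\cite{LEP}, and hence $4g_A^2=1.0047(10)$. Adding errors in quadrature,
\begin{equation}
D^{\rm exp}=(7.4\pm0.9)\times10^{-3}\;,\qquad D'^{\,\rm exp}=(10.99\pm0.33)\times10^{-3}\;.\label{exp}
\end{equation}

We now specify the theories to be considered. They contain one Higgs doublet, which may mix with neutral singlets, and any number of heavy {\it sectors}. A sector consists of ``up'' and ``down'' particles with colour multiplicity $N$ and charges $Q$ and $Q-1$, where $Q$ is arbitrary. There are two kinds:
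\begin{itemize}
\item Dirac fermions, built from any numbers of left-handed doublets, right-handed doublets and singlets;
\item complex scalars without vacuum expectation values, built from any numbers of doublets and singlets.
\end{itemize}
Within a sector all masses and mixings allowed by the Higgs mechanism are admitted. Different sectors do not mix, and there are no Majorana-type masses. Examples are sequential and mirror generations with Dirac neutrinos, vector-like quarks and leptons of ordinary charges, squarks and sleptons.

The heavy particles have masses above $m_Z/2$ and affect the leptonic observables only through the vector-boson self-energies. The leptons and the quarks $u,d,s,c,b$ are taken massless and unmixed with heavy particles. The top belongs to one special sector, which also contains the $b$. We denote by $M$ the mass of the lightest quark that the $W$ couples to $b_L$, and assume $M>m_W$. In the MSM, $M=m_t$.

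Our results, valid at one loop, are the following.
\begin{description}
\item[(A)] The contributions of each sector other than that of the top satisfy
\begin{equation}
\Delta D\ge0\;,\qquad \Delta D'\ge c^2\Delta\rho\ge0\;.
\end{equation}
The combination $a\,\Delta D+b\,\Delta D'$ is non-negative for all such sectors only if $a,b\ge0$.
\item[(B)] In the whole theory $D'\ge D'_{\rm MSM}$. The right-hand side is the value for the same Higgs sector, $m_t=M$ and no other heavy matter.
\item[(C)] In the whole theory, for any Higgs masses,
\begin{equation}
D\ge\kappa\,[\,2.44+F(t)\,]\;,\qquad t=M^2/m_Z^2\;,\label{floor}
\end{equation}
where $F$ is the increasing function of Eq.~(\ref{F}). In particular $D>4.7\times10^{-3}$ for all $M\ge m_Z$.
\end{description}

Special cases of these statements are known. The weak dependence of $\epsilon_2$ on $m_t$ and $m_H$ in the MSM was used in Refs.~\cite{AB,DSW}. In Ref.~\cite{DSW} it was also split into scale-change and isospin-breaking parts, an idea that we borrow. The positivity of $\Delta\rho$ goes back to Refs.~\cite{Veltman,EJV}, and that of the parameter $U$ is familiar for an unmixed fermion doublet \cite{HPS}. For very heavy particles, the sign of the leading term in $\epsilon_2$ follows from the positivity of the parameter $W$ \cite{BPRS,CCMS}. For arbitrary fermion mixing there are explicit formulae \cite{LS,AJL}, but their terms have both signs. To our knowledge, the bounds on $D$ and $D'$ for arbitrary mixing and exact on-shell kinematics are new.

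The proof takes six steps.

\begin{description}
\item[Step 1.] {\it Reduction to self-energies.} Let $\Pi_{ij}(q^2)$ be the transverse correlators of the isospin currents $J_1,J_3$, the electromagnetic current $J_Q$ and $J_Z=J_3-s^2J_Q$. The sign is such that the inverse $W$ propagator is $q^2-m_{W0}^2+g^2\Pi_{11}$, with $g^2=4\pi\bar\alpha/s^2$. Real parts are understood. Put
\[
A_{ij}(q^2)=[\Pi_{ij}(q^2)-\Pi_{ij}(0)]/q^2
\]
and recall that $\Pi_{3Q}(0)=\Pi_{QQ}(0)=0$. Matter loops relate the observables to the bare couplings in the standard way \cite{KL,MBL}:
\begin{align*}
(4\sqrt2G_\mu m_W^2)^{-1}&=g_0^{-2}+A_{11}(m_W^2)\;,\\
(4\sqrt2G_\mu m_Z^2)^{-1}&=f_0^{-2}+[\Pi_{ZZ}(m_Z^2)-\Pi_{11}(0)]/m_Z^2\;,\\
(16\sqrt2G_\mu m_Z^2g_A^2)^{-1}&=f_0^{-2}+\Pi'_{ZZ}(m_Z^2)\;,\\
(4\pi\bar\alpha)^{-1}&=e_0^{-2}+A_{QQ}(m_Z^2)\;,\\
s_l^2(4\pi\bar\alpha)^{-1}&=g_0^{-2}+A_{3Q}(m_Z^2)\;.
\end{align*}
Since $f_0^{-2}=g_0^{-2}-e_0^2g_0^{-4}$, the bare couplings drop out of Eqs.~(\ref{D}) and (\ref{Dp}). Using $A_{ZZ}+2s^2A_{3Q}-s^4A_{QQ}=A_{33}$, we find
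\begin{equation}
\Delta D=g^2(X_Z+X_0)\;,\qquad \Delta D'=g^2X_1=g^2X_0+c^2\Delta\rho\;,\label{red}
\end{equation}
where, for $\lambda=0,1$,
\begin{align}
X_Z&=\Pi'_{ZZ}(m_Z^2)-A_{ZZ}(m_Z^2)\;,\\
X_\lambda&=A_{33}(m_Z^2)-A_{11}(m_W^2)+\lambda\,\frac{\Pi_{33}(0)-\Pi_{11}(0)}{m_Z^2}\;,
\end{align}
and $\Delta\rho=g^2[\Pi_{33}(0)-\Pi_{11}(0)]/m_W^2$.

\item[Step 2.] {\it The $Z$ residue.} The threshold of every heavy pair lies above $m_Z^2$, and ${\rm Im}\,\Pi_{ZZ}\ge0$. The dispersion relation therefore gives
\begin{equation}
X_Z=\frac{m_Z^2}{\pi}\int\frac{{\rm Im}\,\Pi_{ZZ}(\sigma)\,d\sigma}{\sigma(\sigma-m_Z^2)^2}\ge0\;.\label{XZ}
\end{equation}

\item[Step 3.] {\it A sum of squares.} Consider a fermion sector, and label its mass eigenstates by $a$. Let the vector $\ell_a$ list the components of state $a$ along the left-handed doublets, and let $r_a$ do the same for the right-handed doublets. Unitarity gives
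\[
\sum_a\ell_a\ell_a^\dagger=1\;,\qquad \sum_ar_ar_a^\dagger=1\;,
\]
separately for the up and the down states. The isospin currents join states $a$ and $a'$ with a left-handed coupling proportional to $x_L=\ell_a^\dagger\ell_{a'}$ and a right-handed one proportional to $x_R=r_a^\dagger r_{a'}$.

Evaluate the loop in the rest frame of $q$, average over the spatial components of the current, and integrate over the loop energy. Put $E_a=(p^2+m_a^2)^{1/2}$, $v_a=p/E_a$ and $\Omega=E_a+E_{a'}$. The pair contributes
\[
N\int\frac{d^3p}{(2\pi)^3}\,\omega_{aa'}\,\frac{2\Omega}{\Omega^2-q^2}\;,
\]
where the Dirac trace gives
\[
\omega_{aa'}=\frac{|x_L|^2+|x_R|^2}{2}\Big(1+\frac{v_av_{a'}}3\Big)+{\rm Re}(x_Lx_R^*)\,\frac{m_am_{a'}}{E_aE_{a'}}\;.
\]
Now pass to Euclidean time, as is done in lattice studies of vacuum polarization \cite{BM}:
\[
\frac{\Omega}{\Omega^2-q^2}=\int_0^\infty d\tau\,\cosh(q\tau)\,e^{-\Omega\tau}\;.
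\]
The dependence on $a$ and $a'$ then factorizes. Define the list of five matrices
\begin{equation}
\Phi_u=\sum_{a\in{\rm up}}e^{-E_a\tau}\Big(\ell_a\ell_a^\dagger,\;\frac{v_a}{\sqrt3}\ell_a\ell_a^\dagger,\;r_ar_a^\dagger,\;\frac{v_a}{\sqrt3}r_ar_a^\dagger,\;\frac{\sqrt2\,m_a}{E_a}\ell_ar_a^\dagger\Big)\label{Phi}
\end{equation}
and similarly $\Phi_d$. Let $\langle\cdot\,,\cdot\rangle$ be the real scalar product obtained by summing ${\rm Re\,tr}\,(B^\dagger C)$ over the list. Then $\langle\Phi_u,\Phi_d\rangle=2\sum\omega_{aa'}e^{-\Omega\tau}$. With the abbreviation $\iint=\int d^3p\,(2\pi)^{-3}\int_0^\infty d\tau$,
\begin{align*}
\Pi_{11}&=\frac N2\iint\cosh(q\tau)\,\langle\Phi_u,\Phi_d\rangle\;,\\
\Pi_{33}&=\frac N4\iint\cosh(q\tau)\,\big(|\Phi_u|^2+|\Phi_d|^2\big)\;.
\end{align*}
For scalars $\omega_{aa'}=|\ell_a^\dagger\ell_{a'}|^2v_av_{a'}/3$, and the same equations hold with the single matrix $\Phi=\sqrt{2/3}\,\sum v_ae^{-E_a\tau}\ell_a\ell_a^\dagger$. The seagull term is independent of $q$. It is the same in $\Pi_{11}$ and $\Pi_{33}$, because $T_1^2=T_3^2$ on doublets and singlets, and so it drops out.

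Introduce the weights
\[
a_V(\tau)=\frac{\cosh m_V\tau-1}{m_V^2}+\frac{\lambda}{m_Z^2}\;,\qquad V=W,Z\;.
\]
The power series of $\cosh$ shows that $a_Z\ge a_W\ge0$. Hence
\begin{align}
X_\lambda&=\frac N4\iint\Big[a_Z\big(|\Phi_u|^2+|\Phi_d|^2\big)-2a_W\langle\Phi_u,\Phi_d\rangle\Big]\nonumber\\
&=\frac N4\iint\Big[a_W|\Phi_u-\Phi_d|^2+(a_Z-a_W)\big(|\Phi_u|^2+|\Phi_d|^2\big)\Big]\ge0\;.\label{squares}
\end{align}
In the same way
\begin{equation}
\Delta\rho=\frac{Ng^2}{4m_W^2}\iint|\Phi_u-\Phi_d|^2\ge0\;.\label{rho}
\end{equation}

The separate correlators require dimensional regularization, but the last line of Eq.~(\ref{squares}) and Eq.~(\ref{rho}) converge in three spatial dimensions. At large $\tau$ this follows from $m_a>m_Z/2$. At large $p$ we have $a_Z-a_W=O(\tau^4)$ and
\[
\Phi_u-\Phi_d=O(p^{-2})\,(1+p\tau)\,e^{-p\tau}\;.
\]
The last estimate uses unitarity and the fact that $\sum m_a\ell_ar_a^\dagger$, the mass term between doublets, is the same for up and down states. As a check, for $N=3$ and masses $m_t$ and $0$, Eq.~(\ref{rho}) gives Veltman's $3g^2m_t^2/64\pi^2m_W^2$.

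Equations (\ref{red}), (\ref{XZ}), (\ref{squares}) and (\ref{rho}) prove the inequalities in (A). For the last assertion of (A), note that a charged singlet has $\Delta D>0$ and $\Delta D'=0$. A scalar doublet with a fixed mass difference and a growing mass has $\Delta D\to0$, while $\Delta D'$ tends to a positive constant.

\item[Step 4.] {\it The sector of the top.} Here the massless $b$ needs separate treatment. Choose $b_L$ as the first basis vector of the left-handed doublets. The $b$ then enters only the $(1,1)$ entries of the first two matrices in $\Phi_d$, and no heavy down state enters them. The first line of Eq.~(\ref{squares}) is a sum over matrix entries. All the other entries involve heavy states only, and are non-negative by Step~3.

The two remaining entries form a two-component vector. Put $\phi_m=e^{-E\tau}(1,v/\sqrt3)$ for a state of mass $m$. This vector is $\phi_0$ for the down states, and
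\[
\phi=\sum_a\nu_a\phi_{m_a}\;,\qquad \nu_a=|(\ell_a)_1|^2\;,\qquad\sum_a\nu_a=1
\]
for the up states. Only masses $m_a\ge M$ occur in the sum. The $b\bar b$ loop is the same as in the MSM and cancels when we subtract the MSM value with $m_t=M$. We obtain the convergent bound
\begin{equation}
X_\lambda-X_\lambda^{\rm MSM}\ge\frac34\iint\Big[a_Z|\phi-\phi_M|^2+2\sum_a\nu_a\langle\phi_M-\phi_{m_a},\,a_W\phi_0-a_Z\phi_M\rangle\Big].\label{top}
\end{equation}

It suffices to show that, at fixed $p$, the function
\[
\Gamma(E)=\int_0^\infty d\tau\,\langle\phi_m,\,a_W\phi_0-a_Z\phi_M\rangle
\]
decreases with the energy $E$ of the state $m$ for $E\ge E_M$. Define
\[
k_V(\Omega)=\int_0^\infty a_Ve^{-\Omega\tau}d\tau=\frac1{\Omega(\Omega^2-m_V^2)}+\frac{\lambda}{m_Z^2\Omega}\;.
\]
With $\Omega_1=E+p$, $\Omega_2=E+E_M$ and $J=k_W(\Omega_1)-k_Z(\Omega_2)$, we have
\begin{equation}
\Gamma=J+\frac p{3E}\big[J+(1-v_M)\,k_Z(\Omega_2)\big]\;.\label{Gamma}
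\end{equation}
Now $\Omega_2>\Omega_1$, and
\[
\Omega_2^2-\Omega_1^2=(E_M-p)(2E+E_M+p)\ge2M^2>m_Z^2-m_W^2\;.
\]
Therefore $\Omega_2^2-m_Z^2>\Omega_1^2-m_W^2>0$. Each term of
\[
-k_V'(\Omega)=\frac1{\Omega^2(\Omega^2-m_V^2)}+\frac2{(\Omega^2-m_V^2)^2}+\frac{\lambda}{m_Z^2\Omega^2}
\]
is thus at least as large for $(W,\Omega_1)$ as for $(Z,\Omega_2)$. So $J$ decreases with $E$. It tends to zero at infinity and is consequently positive. Equation (\ref{Gamma}) is then built from sums and products of non-negative decreasing functions, and $\Gamma$ decreases.

We conclude that $X_\lambda\ge X_\lambda^{\rm MSM}$. For $\lambda=1$, together with (A), this proves (B). Taking a single $m_a>M$ shows also that $X_\lambda^{\rm MSM}$ increases with $m_t$.

\item[Step 5.] {\it The Higgs boson.} In the 't~Hooft--Feynman gauge, the $q^2$-dependent terms that contain $m_H$ come from the loops of $H$ with a vector boson $V$ or with its Goldstone partner. They give
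\[
\Pi'(q^2)=\frac1{16\pi^2}\int_0^1dx\,x(1-x)\Big[\frac{m_V^2}{\Delta}-\frac12\ln\Delta\Big]+{\rm const}\;,
\]
where $\Delta=xm_H^2+(1-x)m_V^2-x(1-x)q^2$ and the constant is common to $W$ and $Z$. These loops do not enter the photon correlators. Their contribution to $D$ is therefore $g^2[\Pi'_{ZZ}(m_Z^2)-A_{11}(m_W^2)]=\frac43\kappa I(h)$, where $h=m_H^2/m_Z^2$ and
\begin{align*}
I(h)&=\int_0^1\!dy\int_0^1\!dx\,x(1-x)\Big[\frac1{\Delta_Z}-\frac{c^2}{\Delta_W}-\frac12\ln\frac{\Delta_Z}{\Delta_W}\Big]\;,\\
\Delta_Z&=xh+(1-x)^2\;,\qquad\Delta_W=xh+c^2(1-x)(1-xy)\;.
\end{align*}
The integrand is $O(1/h)$ uniformly, so $I(\infty)=0$.

The integrand also increases with $\Delta_W$. We may therefore bound it from below by replacing $\Delta_W$ with $\Delta_0=xh+c^2(1-x)^2$. Then
\[
\frac1{\Delta_Z}-\frac{c^2}{\Delta_0}=\frac{s^2hx}{\Delta_Z\Delta_0}\;,\qquad
\frac d{dx}\ln\frac{\Delta_Z}{\Delta_0}=-\frac{s^2h(1-x^2)}{\Delta_Z\Delta_0}\;.
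\]
Integrate the logarithm by parts, using the primitive $x^2(3-2x)/6$ of $x(1-x)$. The boundary terms vanish, and
\begin{equation}
I(h)\ge s^2h\int_0^1\frac{x^2(1-x)}{\Delta_Z\Delta_0}\Big[1-\frac{(3-2x)(1+x)}{12}\Big]dx>0\;,
\end{equation}
since $(3-2x)(1+x)\le25/8$. Thus $D$ is smallest in the limit $m_H\to\infty$. Mixing with singlets replaces $I(h)$ by its average over the mass eigenstates, weighted by their squared doublet components, which is again positive.

\item[Step 6.] {\it The remainder.} What is left is fixed by the MSM, and we take it from Eqs.~(1.37)--(1.49) of Ref.~\cite{LEPTOP}. There the one-loop functions are written as $V_i=t+T_i(t)+H_i(h)+C_i$, plus a term for the part of the photon polarization omitted from $\bar\alpha$. The numbers refer to $s^2=0.23117$.

The $(t,b)$ doublet gives $t+T_i$, with $c^2\Delta\rho=\kappa t$. By Eqs.~(\ref{V}) and (\ref{red}), $g^2X_0^{\rm MSM}=\kappa F(t)$, where $F=(T_m-2s^2T_R)/(c^2-s^2)$. Explicitly,
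\begin{equation}
F(t)=\frac23\Big[\ln t-2+(1-t)F_t+(\xi^3-3\xi+2)\ln\Big(1-\frac1\xi\Big)+\xi^2+\frac\xi2\Big]\;,\label{F}
\end{equation}
with $\xi=t/c^2$ and $F_t=2\big[1-\sqrt{4t-1}\,\arcsin(1/\sqrt{4t}\,)\big]$. This function increases, by Step~4. It equals $-0.063$ at $M=m_Z$ and $1.098$ at $M=172.5$ GeV.

The $b\bar b$ loop, whose threshold is below the $Z$, gives
\[
g^2X_Z^{b\bar b}=-\kappa\Big(\frac23-\frac89s^2+\frac{16}{27}s^4\Big)=-0.493\,\kappa\;.
\]
The rest of $X_Z$ in this sector is non-negative by Step~2.

The bosons and the other light fermions give $H_i+C_i$. For $h\to\infty$ the formulae of Ref.~\cite{LEPTOP} become
\begin{align*}
H_m+C_m&\to-\tfrac{11}9s^2\ln h-0.645\;,\\
H_A+C_A&\to-s^2\ln h-1.229\;,\\
H_R+C_R&\to-(s^2+\tfrac19)\ln h-3.313\;.
\end{align*}
The logarithms cancel in $D$, and the constants leave $2.878\,\kappa$. The $W$ loop omitted from $\bar\alpha$, with $\delta_W\alpha/\alpha=0.0686$, adds $(16\pi/3)s^4\times0.0686\,\kappa=0.061\,\kappa$. The three numbers sum to
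\[
2.878+0.061-0.493=2.446\;.
\]
Together with Steps 2--5 this proves (C).
\end{description}

The bound (\ref{floor}) can hardly be improved. Apart from rounding, the MSM with $m_t=M$ and $m_H\to\infty$ exceeds it only by the $t\bar t$ part of $g^2X_Z$. This part is $1.0\times10^{-4}$ at $M=m_Z$ and $2.5\times10^{-5}$ at the measured top mass. As an independent check, at $M=180$ GeV the bound is $7.2\times10^{-3}$. Ref.~\cite{DSW} finds $7.3\times10^{-3}$ for a parameter $\Delta y$ that equals $D$ up to terms of order $10^{-4}$, at $m_t=180$ GeV and $m_H=1$ TeV.

Equations (\ref{V}) and (\ref{floor}) imply that, for $M\ge m_Z$,
\begin{equation}
\max\big(|V_m|,|V_A|,|V_R|\big)>\frac{2.37}{1+(1+2s^2)/(c^2-s^2)}>0.63\;.
\end{equation}
The errors of these three functions in Ref.~\cite{NOV} were $1.78$, $1.38$ and $0.81$. The Born approximation was thus bound to fail as the errors shrank, whatever the top and Higgs masses turned out to be and whatever heavy sectors existed. For $M=172.5$ GeV the bound is $D>7.0\times10^{-3}$. The measured value lies eight standard deviations from zero and agrees with this minimum.

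Statement (B) gives a limit that cancellations cannot evade. The MSM predictions of Ref.~\cite{Gfitter}, which include higher orders, are $m_W=80.3558(61)$ GeV and $s_l^2=0.231494(56)$. They give $D'_{\rm MSM}=(10.82\pm0.19)\times10^{-3}$. Subtracting this from Eq.~(\ref{exp}), we find
\begin{equation}
D'-D'_{\rm MSM}=(0.17\pm0.38)\times10^{-3}\;,\label{excess}
\end{equation}
so the excess is below $0.8\times10^{-3}$ at 95\% confidence (one-sided). It is a sum of non-negative terms, and the limit therefore applies to each sector separately. No assumption about the parameters $S$ and $U$ is needed.

One may also regard $M$ as unknown, with $m_H=125$ GeV. Then $D'_{\rm MSM}=\kappa[t+F(t)]+{\rm const}$ grows by $1.0\times10^{-4}$ per GeV, or by $0.9\times10^{-4}$ with the higher-order terms of Ref.~\cite{LEPTOP}. This gives an upper limit on $M$ of about $182$ GeV. No lower limit follows, since a split doublet can supply the missing part of $D'$.

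The numbers in Eqs.~(\ref{exp}) and (\ref{excess}) use $\bar\alpha$ computed from the known particles. New charged particles lower $\bar\alpha$ by a relative amount $\eta\ge0$, and the true $D$ and $D'$ then exceed these numbers by $s^2\eta$. To leading order in $m_Z^2/m^2$,
\begin{equation}
s^2\eta=3.8\times10^{-5}\sum NQ^2\,m_Z^2/m^2\;,
\end{equation}
where the sum runs over Dirac fermions, and complex scalars count with weight $1/8$. This term must be added to the limit on the excess. Imitating a vanishing $D$ in this way would require a sum of order $10^2$. A direct measurement of $\bar\alpha$ near the $Z$ peak \cite{Janot} would remove the qualification.

The restrictions on the heavy matter in (A) cannot simply be dropped. Suppose that the neutral member of a scalar doublet splits into two real fields $H'$ and $A'$. Step~3 then gives $\langle\Phi_+-\Phi_{H'},\Phi_+-\Phi_{A'}\rangle$ in place of $|\Phi_u-\Phi_d|^2$, and this is negative for $m_{H'}<m_+<m_{A'}$. A real scalar triplet gives $\langle\Phi_+,\Phi_+-\Phi_0\rangle$, which is negative if the neutral member is the lightest. When the masses grow at fixed ratios, the other terms in $\Delta D$ vanish, and $\Delta D<0$ in both cases. We also make no claim about the sign of two-loop terms.

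The error of $D$ comes mainly from $\Gamma_l$, and that of $D'$ from $s_l^2$ and $m_W$. If future measurements put either quantity below its MSM value by more than $s^2\eta$ and the higher-order uncertainties, no number of sectors of the kind considered here could account for it.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
\multicolumn{1}{|c|}{1}&2&3&4&5&6\\ \hline
Quantity&Born&1993&2026&Bound, $M\ge m_Z$&Bound, $M=172.5$ GeV\\ \hline
$10^3D$&0&8(7)&7.4(9)&4.7&7.0\\
$10^3D'$&0&8(7)&10.99(33)&--&10.82(19)\\ \hline
\end{tabular}
\end{center}
{\bf Table -} Measured values of $D$ and $D'$ and their lower bounds. Column 3 is obtained from Eq.~(\ref{V}) and the values $V_m=1.78\pm1.78$, $V_A=-0.15\pm1.38$, $V_R=-0.73\pm0.81$ of Ref.~\cite{NOV}. The bounds on $D$ are the one-loop result (C) and hold for any Higgs mass. The bound on $D'$ is (B) for $m_H=125$ GeV, with the known higher orders included in the MSM part.
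\end{table}

\end{document}
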